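\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[top=2.7cm,bottom=2.7cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norme}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the polynomial slowdown\\
in angle-dependent branching Brownian motion}
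\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let particles perform planar Brownian motions and split in two at a rate $b(\theta)$ determined by their polar angle. Suppose that $b$ peaks only at $0$, where $b(\theta)=1-\beta\abs{\theta}^\alpha+O(\theta^2)$ with $\alpha\in(2/3,2)$ and $\beta>0$. Berestycki, Geldbach and Pain proved that the maximal distance to the origin is tight around
\[
m(t)=\sqrt2\,t-\frac{\vartheta_1}{\sqrt2}\,t^{(2-\alpha)/(2+\alpha)}-\left(\frac{3}{2\sqrt2}-\frac{\alpha}{2\sqrt2(2+\alpha)}\right)\log t,
\]
for an explicit constant $\vartheta_1$. We give a short proof of their theorem under the same hypotheses. After conditioning on the radial path, we bound the contribution of the angle from above by an $L^2$ operator norm and from below by Jensen's inequality. These two bounds agree up to a constant factor, so no heat kernel asymptotics are needed.
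\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 60J80, 60J65.\\
\textbf{Keywords:} branching Brownian motion, maximal displacement, skew product, ground state.

\section{Introduction}

\subsection{Model and main result}

In one-dimensional branching Brownian motion (BBM) with unit branching rate, the rightmost particle at time $t$ lies within $O_\P(1)$ of $\sqrt2t-\frac{3}{2\sqrt2}\log t$ \cite{Bra78,Bra83}. In the plane, the particle farthest from the origin also lags behind $\sqrt2t$ by a logarithm \cite{Mal15}. Berestycki, Geldbach and Pain \cite{BGP} discovered that the lag becomes a power of $t$ when one direction is favoured for reproduction. This paper gives a simpler proof of their result.

Fix a measurable $2\pi$-periodic function $b\colon\R\to[0,\infty)$. The process begins with a single particle at the origin of $\R^2$. Particles follow independent standard Brownian motions, and a particle whose polar angle is $\theta$ is replaced by two particles at rate $b(\theta)$. Write $\cN(t)$ for the population at time $t$. For $u\in\cN(t)$ and $s\le t$, let $(R_u(s),\theta_u(s))$ be the polar coordinates of the ancestor of $u$ at time $s$, and put
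\[
M_t\coloneqq\max_{u\in\cN(t)}R_u(t).
\]
The hypotheses, labelled as in \cite{BGP}, are the following.
\begin{itemize}[leftmargin=40pt]
\item[(A1$'$)] $b\le1$, and every sequence $\theta_n\in(-\pi,\pi]$ with $b(\theta_n)\to1$ converges to $0$.
\item[(A2)] For some $\alpha\in(2/3,2)$ and $\beta>0$, $b(\theta)=1-\beta\abs{\theta}^\alpha+O(\theta^2)$ as $\theta\to0$.
\end{itemize}
Let $\lambda_0$ be the lowest eigenvalue of $-\partial_z^2+\abs{z}^\alpha$ on $L^2(\R)$, and define
\[
\kappa\coloneqq\frac{2\alpha}{2+\alpha}\in\Big(\frac12,1\Big),\qquad
\vartheta_1\coloneqq\frac{\lambda_0\,\beta^{2/(2+\alpha)}\,2^{-\kappa}}{1-\kappa}.
\]
Since $1-\kappa=(2-\alpha)/(2+\alpha)$, the centering of the abstract reads
\[
m(t)=\sqrt2\,t-\frac{1}{\sqrt2}\left(\vartheta_1t^{1-\kappa}+\Big(\frac32-\frac\kappa4\Big)\log t\right).
\]

\begin{thm}[{\cite[Theorem 1.1]{BGP}}]\label{thm:main}
Under \textup{(A1$'$)} and \textup{(A2)}, $M_t=m(t)+O_\P(1)$. That is,
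\[
\lim_{a\to\infty}\limsup_{t\to\infty}\P\big(\abs{M_t-m(t)}\ge a\big)=0.
\]
\end{thm}

No result of \cite{BGP} is used below. The outside inputs are classical facts about Brownian motion, Gaussian measures and ground states, together with the many-to-few lemmas. Each is stated where it is needed.

\subsection{Related work}

\paragraph{The original proof.}
The argument of \cite{BGP}, the only earlier one we know, is set in Cartesian coordinates. Its core is a pointwise estimate for the fundamental solution of a time-inhomogeneous parabolic equation. Following Maillard and Zeitouni \cite{MZ16}, this is obtained by expanding in a moving basis of eigenfunctions, all of which have to be controlled. Couplings and path localization then absorb the error in (A2). The upper bound on $M_t$ also requires three localization lemmas for extremal particles, a pseudo-derivative martingale and a tail estimate for one-dimensional BBM. The lower bound is completed by a survival result for branching diffusions in a box. We keep the general plan of truncated first and second moments, but use none of these steps.

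\paragraph{Weighted Brownian motion.}
The energy inequality behind Lemma~\ref{lem:norm} already serves as an a priori bound in \cite{MZ16,BGP}, and the skew product appears in a localization lemma of \cite{BGP}. Our observation is that the two together give the sharp order, logarithmic correction included, once they are combined with the Jensen bound of Symanzik \cite{Sym65}. Lemma~\ref{lem:eigenvalue} uses the IMS localization formula (see \cite{Sim83}). The change of measure by a dilated ground state in Section~\ref{sec:angle_lower} is modelled on the one that Novikov \cite{Nov81} and Harris and Roberts \cite{HR12} use for tubes of varying width.

\paragraph{Homogeneous BBM.}
Curved barriers and entropic repulsion go back to Bramson \cite{Bra78,Bra83}, and Roberts \cite{Rob13} used the three-dimensional Bessel process to shorten those arguments. In higher dimensions, Mallein \cite{Mal15} projects on a fine net of directions, while Kim, Lubetzky and Zeitouni \cite{KLZ23} work with the radial Bessel process. We use a version of the first idea for the upper bound and the second for the lower bound. The log-concavity of barrier probabilities, on which Lemma~\ref{lem:bridge}(iii) rests, was exploited in another context by Mallein and Mi\l o\'s \cite{MM18}.

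\subsection{Heuristics and structure of the paper}

Along an extremal trajectory the radius is close to $\sqrt2s$ at time $s$. Compared with a BBM of rate $1$, the angle is therefore a diffusion with generator $\frac{1}{4s^2}\partial_\theta^2$, killed at a rate close to $\beta\abs{\theta}^\alpha$. The ground state of this problem has width of order $s^{\kappa/2-1}$ and energy $(1-\kappa)\vartheta_1s^{-\kappa}$. So the $L^2$ norm of the angular density should decay like $\exp(-\vartheta_1t^{1-\kappa})$. The mass of a bump is comparable to its $L^2$ norm times the square root of its width, which suggests a survival probability of order
\begin{equation}\label{eq:heuristic}
t^{\kappa/4-1/2}\exp(-\vartheta_1t^{1-\kappa}).
\end{equation}
The radius follows a straight barrier up to $m(t)$ with probability of order $t^{-1}e^{-m(t)^2/2t}$. The product of these two quantities with $e^t$ is of order one, which explains the value of $m(t)$.

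Section~\ref{sec:angle} proves \eqref{eq:heuristic} conditionally on the radial path. This is the only place where the shape of $b$ matters. Section~\ref{sec:bridge} contains the barrier estimates, and Section~\ref{sec:many} recalls the many-to-few lemmas. The two halves of Theorem~\ref{thm:main} are Propositions~\ref{prop:upper} and~\ref{prop:lower}, proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{Remarks}

\begin{enumerate}
\item Polar coordinates help for two reasons. The radius and the angle decouple exactly, so $M_t$ never has to be compared with the maximum of a Cartesian coordinate. Moreover, the angular energy is monotone in the radius, so an upper barrier on the radius is all that the upper bound requires.
\item The paper \cite{BGP} also contains kernel asymptotics and a result on the position of extremal particles. These are not part of Theorem~\ref{thm:main}, and we do not reprove them.
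\end{enumerate}

\subsection{Notation}

Because $\kappa>1/2$, we can fix exponents $\nu$ and $\eta$ such that
\[
1-\kappa<\nu<\tfrac12<\eta<\kappa .
\]
The positive constants $c,C$ vary from line to line and, unless stated otherwise, depend only on $b,\nu,\eta$. So does the threshold in the phrase ``$t$ large''. We write $f\asymp g$ for $cg\le f\le Cg$. The letter $B$ denotes a standard real Brownian motion started at $0$. Given a time horizon $t$, we put $\hat s\coloneqq s\wedge(t-s)$ for $s\in[0,t]$.

Let $V\coloneqq1-b$. The hypotheses give $0\le V\le1$ and
\begin{equation}\label{eq:V}
V(\theta)\ge c\abs{\theta}^\alpha\quad\text{for }\abs{\theta}\le\pi,
\qquad
\big\lvert V(\theta)-\beta\abs{\theta}^\alpha\big\rvert\le C\theta^2\quad\text{for }\theta\in\R .
\end{equation}
Define
\[
\Phi(s)\coloneqq\vartheta_1s^{1-\kappa}+\Big(\frac32-\frac\kappa4\Big)\log(1+s),
\qquad
A(s)\coloneqq(1+s)e^{-\Phi(s)}=(1+s)^{\kappa/4-1/2}e^{-\vartheta_1s^{1-\kappa}} .
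\]
Our barriers have slope $v\coloneqq\sqrt2-\Phi(t)/(\sqrt2t)$, so that $1-v^2/2=\Phi(t)/t-\Phi(t)^2/(4t^2)$. Note that $\Phi(t)^2=o(t)$. Hence, for $t$ large,
\begin{equation}\label{eq:v}
\tfrac43\le v\le\sqrt2,\qquad m(t)-1\le vt\le m(t),\qquad \big\lvert(1-v^2/2)\,t-\Phi(t)\big\rvert\le1 .
\end{equation}
The function $\Phi$ is increasing and concave with $\Phi(0)=0$. Thus $s\Phi(t)/t\le\Phi(s)$, and
\begin{equation}\label{eq:concave}
(1-v^2/2)\,s\le\Phi(s),\qquad(\sqrt2-v)\,s\le\Phi(s)\qquad\text{for }s\in[0,t].
\end{equation}

\section{The angle weighted by an integral}\label{sec:angle}

We equip $\T\coloneqq\R/2\pi\Z$ with its uniform probability measure, to which $\norme{\cdot}_p$ and $\langle\cdot,\cdot\rangle$ refer. For a deterministic continuous path $\rho\colon[r,t]\to(0,\infty)$, let $\Theta_s\coloneqq\theta+\int_r^s\rho_q^{-1}\diff B_q$ and
\[
S^\rho_{r,t}g(\theta)\coloneqq\E\Big[\exp\Big(-\int_r^tV(\Theta_s)\diff s\Big)g(\Theta_t)\Big],
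\qquad w^\rho_{r,t}\coloneqq S^\rho_{r,t}1 .
\]
The Markov property gives $S^\rho_{r,t}=S^\rho_{r,s}S^\rho_{s,t}$. If $\theta$ is chosen uniformly on $\T$, then each $\Theta_s$ is uniform on $\T$ and independent of $B$.

Now let $(R_s,\theta_s)$ be the polar coordinates of a planar Brownian motion with a rotation invariant initial law. Take $r\ge0$, with $r>0$ if the motion starts at the origin. By rotation invariance, $\theta_r$ is uniform on $\T$ and independent of $R$. The skew product representation \cite[Corollary~19.7]{Kal21} says that $\theta_s=\theta_r+\int_r^sR_q^{-1}\diff B_q$ for $s\ge r$, with $B$ independent of $(R,\theta_r)$. Consequently
\begin{equation}\label{eq:skew}
\E\Big[\exp\Big(-\int_r^tV(\theta_s)\diff s\Big)\Bigm|R\Big]=\norme{w^R_{r,t}}_1\le\norme{w^R_{r,t}}_2 .
\end{equation}
This section is devoted to the following pair of matching bounds.

\begin{prop}\label{prop:angle}
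Let $a\ge1$.
\begin{enumerate}
\item If $0\le r\le t/2$ and $\rho_s\le\sqrt2s+s^\nu+a$ on $[r,t]$, then, with $C$ independent of $a$,
\[
\norme{w^\rho_{r,t}}_2\le CA(t)\exp\big(\vartheta_1(r+a)^{1-\kappa}\big).
\]
\item If $\rho_s\ge1$ and $\abs{\rho_s-\sqrt2s}\le a(1+s)^\eta$ on $[0,t]$, then, with $c$ depending on $a$,
\[
\norme{w^\rho_{0,t}}_1\ge cA(t).
\]
\end{enumerate}
\end{prop}

\subsection{The ground state}

The eigenvalue $\lambda_0$ has a strictly positive eigenfunction $\varphi\in\mathcal C^2(\R)$ with $\int\varphi^2=1$ (see \cite[Section~XIII.12]{RS78}). For every compactly supported $g\in H^1(\R)$,
\begin{equation}\label{eq:ground}
\int_\R\big(g'^2+\abs{z}^\alpha g^2\big)\diff z\ge\lambda_0\int_\R g^2\diff z,
\qquad\text{while}\qquad
\int_\R\big(\varphi'^2+\abs{z}^\alpha\varphi^2\big)\diff z=\lambda_0 .
\end{equation}
For $\abs{z}$ large we have $\varphi''\ge\varphi>0$. Being square integrable, $\varphi$ therefore decreases to $0$ in $\abs{z}$ there, and the maximum principle gives $\varphi(z)\le Ce^{-\abs{z}}$.

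The natural angular scale at time $s$ is $L(s)\coloneqq(4\beta s^2)^{-1/(2+\alpha)}\asymp s^{\kappa/2-1}$. It satisfies
\begin{equation}\label{eq:scale}
\frac{1}{4s^2L(s)^2}=\beta L(s)^\alpha,
\qquad
\mu(s)\coloneqq\lambda_0\beta L(s)^\alpha=(1-\kappa)\vartheta_1s^{-\kappa}.
\end{equation}

\subsection{The upper bound via an energy estimate}

For $\varrho>0$, the bottom of the spectrum of $H_\varrho\coloneqq-\frac{1}{2\varrho^2}\partial_\theta^2+V$ on $L^2(\T)$ is
\[
\Lambda(\varrho)\coloneqq\inf\Big\{\frac{\norme{g'}_2^2}{2\varrho^2}+\langle V,g^2\rangle:\ g\in H^1(\T),\ \norme{g}_2=1\Big\}.
\]
The function $\Lambda$ is nonnegative and nonincreasing.

\begin{lem}\label{lem:norm}
For bounded $g$, we have $\norme{S^\rho_{r,t}g}_2\le\exp\big(-\int_r^t\Lambda(\rho_s)\diff s\big)\norme{g}_2$.
\end{lem}

\begin{proof}
If $\rho\equiv\varrho$, then $S^\rho_{r,t}=e^{-(t-r)H_\varrho}$ by the Feynman--Kac formula, and the bound follows from the spectral theorem. By composition it holds for step functions $\rho$.

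In general, take positive step functions $\rho^n\le\rho$ converging uniformly to $\rho$, so that $\Lambda(\rho^n_s)\ge\Lambda(\rho_s)$. Build $\Theta^n$ and $\Theta$ from the same $B$ and the same uniform starting point. Then $\Theta^n_s-\Theta_s\to0$ in probability, and $\Theta_s$ is uniform and independent of this difference. Translations are continuous in $L^1(\T)$, so $F(\Theta^n_s)\to F(\Theta_s)$ in $L^1$ for $F=V$ and $F=g$. Hence $\langle h,S^{\rho^n}_{r,t}g\rangle\to\langle h,S^\rho_{r,t}g\rangle$ for every bounded $h$, and the bound passes to the limit.
\end{proof}

\begin{lem}\label{lem:eigenvalue}
There is $\varepsilon>0$ such that $\Lambda(\sqrt2s)\ge\mu(s)-Cs^{-1-\varepsilon}$ for all $s\ge1$.
\end{lem}

\begin{proof}
Since $\Lambda\ge0$, we may assume that $s$ is large. Fix $\zeta\in(\frac{1}{2+\alpha},\frac12)$ and put $\delta\coloneqq s^{-\zeta}$. All integrals below are over $[-\pi,\pi]$, and $Q(g)\coloneqq\int(g'^2/(4s^2)+Vg^2)$.

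Let $\omega$ be the continuous even function that equals $0$ on $[0,\delta]$, equals $\pi/2$ on $[2\delta,\pi]$ and is affine in between. For $g\in H^1(\T)$, set $g_1\coloneqq g\cos\omega$ and $g_2\coloneqq g\sin\omega$. Then $g_1^2+g_2^2=g^2$ and $g_1'^2+g_2'^2=g'^2+\omega'^2g^2$, whence
\[
Q(g)\ge Q(g_1)+Q(g_2)-Cs^{-2}\delta^{-2}\int g^2 .
\]
On the support of $g_1$, \eqref{eq:V} gives $V\ge(1-C\delta^{2-\alpha})\beta\abs{\theta}^\alpha$. The substitution $\theta=L(s)z$, together with \eqref{eq:ground} and \eqref{eq:scale}, then yields $Q(g_1)\ge(1-C\delta^{2-\alpha})\mu(s)\int g_1^2$. On the support of $g_2$ we have $V\ge c\delta^\alpha\ge\mu(s)$, because $\zeta\alpha<\alpha/2<\kappa$. Thus $Q(g_2)\ge\mu(s)\int g_2^2$. Altogether,
\[
\Lambda(\sqrt2s)\ge\mu(s)-Cs^{-\kappa-\zeta(2-\alpha)}-Cs^{-2+2\zeta}.
\]
Both exponents are less than $-1$, since $\zeta(2-\alpha)>1-\kappa$ and $\zeta<1/2$.
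\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:angle}(i)]
For $t\le1$ it suffices to note that $w^\rho_{r,t}\le1$. For $t\ge1$, put $\tau\coloneqq t^\kappa/2\le t/2$ and write $w^\rho_{r,t}=S^\rho_{r,t-\tau}\,w^\rho_{t-\tau,t}$.

The last stretch of time produces the polynomial factor. Applying Jensen's inequality to the expectation and then to the time average, we get
\[
w^\rho_{t-\tau,t}(\theta)^2\le\frac1\tau\int_{t-\tau}^t\E\big[e^{-2\tau V(\Theta_s)}\big]\diff s ,
\]
where $\Theta_{t-\tau}=\theta$. Averaging over $\theta$ makes each $\Theta_s$ uniform. So, by \eqref{eq:V},
\begin{equation}\label{eq:last}
\norme{w^\rho_{t-\tau,t}}_2^2\le\norme{e^{-2\tau V}}_1\le C\tau^{-1/\alpha}\le Ct^{\kappa/2-1}.
\end{equation}

The first stretch produces the exponential factor. We have $\rho_s\le\sqrt2(s+a+s^\nu)$. By monotonicity of $\Lambda$, Lemma~\ref{lem:eigenvalue} and convexity of $\mu$,
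\[
\Lambda(\rho_s)\ge\mu(s+a)-C(1+s)^{\nu-\kappa-1}-C(1+s)^{-1-\varepsilon}.
\]
Both error terms are integrable on $[0,\infty)$. Moreover $(t-\tau)^{1-\kappa}\ge t^{1-\kappa}(1-\tau/t)=t^{1-\kappa}-\frac12$. Therefore
\[
\int_r^{t-\tau}\Lambda(\rho_s)\diff s\ge\vartheta_1t^{1-\kappa}-\vartheta_1(r+a)^{1-\kappa}-C .
\]
Lemma~\ref{lem:norm} and \eqref{eq:last} now give the result.
\end{proof}

\subsection{The lower bound via a change of measure}\label{sec:angle_lower}

\begin{proof}[Proof of Proposition~\ref{prop:angle}(ii)]
Constants in this proof may depend on $a$. Put $\ell_s\coloneqq L(1+s)$ and $\psi\coloneqq\varphi'/\varphi$. The diffusion with generator $\frac12\partial_z^2+\psi\,\partial_z=\frac{1}{2\varphi^2}\partial_z\varphi^2\partial_z$ does not explode, because its drift is $\mathcal C^1$ and points inwards for large $\abs{z}$. Its invariant density is $\varphi^2$. Let $Z$ be the following deterministic time change of its stationary version:
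\[
\diff Z_s=\frac{\diff B_s}{\rho_s\ell_s}+\frac{\psi(Z_s)}{\rho_s^2\ell_s^2}\diff s .
\]
Then $Z_s$ has density $\varphi^2$ for every $s$, and $\widetilde\Theta_s\coloneqq\ell_sZ_s$ satisfies
\[
\diff\widetilde\Theta_s=\frac{\diff B_s+h_s\diff s}{\rho_s},
\qquad
h_s\coloneqq\frac{\psi(Z_s)}{\rho_s\ell_s}+\rho_s\dot\ell_sZ_s .
\]
The drift is a locally bounded function of $(s,\widetilde\Theta_s)$, and there is no explosion with or without it, so Girsanov's theorem applies. Also $\E\int_0^th_s^2\diff s<\infty$, so $\int_0^th_s\diff B_s$ is centred. Jensen's inequality gives
\begin{align}
\E\big[w^\rho_{0,t}(\widetilde\Theta_0)\big]
&=\E\Big[\exp\Big(-\int_0^tV(\widetilde\Theta_s)\diff s-\int_0^th_s\diff B_s-\frac12\int_0^th_s^2\diff s\Big)\Big]\nonumber\\
&\ge\exp\Big(-\int_0^t\E\Big[V(\widetilde\Theta_s)+\frac{h_s^2}{2}\Big]\diff s\Big).\label{eq:jensen}
\end{align}
Using \eqref{eq:V} and $\int z\varphi\varphi'=-\frac12$, we find
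\[
\E\Big[V(\widetilde\Theta_s)+\frac{h_s^2}{2}\Big]
\le\beta\ell_s^\alpha\int\abs{z}^\alpha\varphi^2+\frac{1}{2\rho_s^2\ell_s^2}\int\varphi'^2
-\frac{\dot\ell_s}{2\ell_s}+C\big(\ell_s^2+\rho_s^2\dot\ell_s^2\big).
\]
The assumptions on $\rho$ imply that $\rho_s\asymp1+s$ and $2(1+s)^2/\rho_s^2=1+O((1+s)^{\eta-1})$. By \eqref{eq:ground} and \eqref{eq:scale}, the first two terms add up to $\mu(1+s)+O((1+s)^{\eta-1-\kappa})$. The last term is $O((1+s)^{\kappa-2})$. Both errors are integrable, so the right-hand side of \eqref{eq:jensen} is at least
\[
c\,\sqrt{\ell_t/\ell_0}\,\exp\big(-\vartheta_1t^{1-\kappa}\big)=cA(t).
\]
Finally, since $\varphi$ decays exponentially, $\widetilde\Theta_0$ has a bounded density modulo $2\pi$. The left-hand side of \eqref{eq:jensen} is therefore at most $C\norme{w^\rho_{0,t}}_1$.
\end{proof}

\section{Barrier estimates}\label{sec:bridge}

Estimates of the following kind are well known \cite{Bra83}. We can afford any polynomial loss in the height $x$, and this allows a quick proof.

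\begin{lem}\label{lem:bridge}
There is $K_0\ge1$ such that, for all $t\ge1$ and $x\ge1$, a Brownian bridge $B^\circ$ from $0$ to $0$ of length $t$ satisfies
\begin{enumerate}
\item $\P(\forall s\le t,\ B^\circ_s\ge-x)=1-e^{-2x^2/t}\le2x^2/t$;
\item $\P(\forall s\le t,\ \hat s^\nu-K_0\le B^\circ_s\le\hat s^\eta+K_0)\ge c/t$;
\item $\P(\forall s\le t,\ B^\circ_s\ge-x-\hat s^\nu)\le Cx^4/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the reflection principle.

Part (ii). By (i), $1+B^\circ$ stays positive with probability at least $c/t$. Conditionally on this event, it is a three-dimensional Bessel bridge from $1$ to $1$ (see \cite[Sections~VI.3 and~XI.3]{RY99}). It can thus be realised as the norm of a Brownian bridge in $\R^3$ between two random points of the unit sphere. Subtracting the affine interpolation of these points leaves a bridge $\mathbf B^\circ$ from $0$ to $0$ in $\R^3$, and $B^\circ_s$ is within distance $2$ of $\abs{\mathbf B^\circ_s}$ for all $s$.

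Write $\mathbf B^\circ_s=\frac{t-s}{t}\mathbf B_q$, where $q=st/(t-s)$ and $\mathbf B$ is a Brownian motion in $\R^3$. For $s\le t/2$ we have $s\le q\le2s$ and $\abs{\mathbf B_q}/2\le\abs{\mathbf B^\circ_s}\le\abs{\mathbf B_q}$. By the Dvoretzky--Erd\H os test \cite{DE51} and the law of the iterated logarithm, $\abs{\mathbf B_q}=q^{1/2+o(1)}$ almost surely as $q\to\infty$. So there is $K'$ such that, with probability at least $3/4$,
\[
2q^\nu-K'\le\abs{\mathbf B_q}\le(q/2)^\eta+K'\qquad\text{for all }q\ge0 .
\]
On this event, $s^\nu-K'\le\abs{\mathbf B^\circ_s}\le s^\eta+K'$ on $[0,t/2]$. Time reversal treats $[t/2,t]$ in the same way. With $K_0=K'+2$, the event in (ii) has conditional probability at least $1/2$.

Part (iii). Gaussian measures on $\R^n$ are log-concave \cite{Pre71}: if $\gamma$ is such a measure and $E,F,G$ are closed convex sets with $\frac12(E+F)\subset G$, then $\gamma(E)\gamma(F)\le\gamma(G)^2$. Apply this to the values of $B^\circ$ at finitely many times, and let the set of times increase to a dense set. We obtain
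\[
\P\big(\forall s,\ B^\circ_s\ge-x-\hat s^\nu\big)\;\P\big(\forall s,\ B^\circ_s\ge\hat s^\nu-K_0\big)
\le\P\Big(\forall s,\ B^\circ_s\ge-\frac{x+K_0}{2}\Big)^2 .
\]
The right-hand side is at most $Cx^4/t^2$ by (i), and the second factor on the left is at least $c/t$ by (ii).
\end{proof}

\section{Many-to-few lemmas}\label{sec:many}

We use the following standard identities \cite{HH09,HR17}. Let $(R,\theta)$ be a planar Brownian motion, in polar coordinates, with the same initial law as the first particle of the BBM. For $r\in[0,t]$, let $(R^1,\theta^1)$ and $(R^2,\theta^2)$ be two copies of it which coincide until time $r$ and evolve independently afterwards. We write $\P^{(r)}$ for their joint law.

\begin{lem}[Many-to-one and many-to-two]\label{lem:many}
Let $F\ge0$ be a measurable function of a path on $[0,t]$. Then
\[
\E\Big[\sum_{u\in\cN(t)}F(R_u)\Big]=\E\Big[F(R)\,e^{\int_0^tb(\theta_s)\diff s}\Big]
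\]
and
\[
\E\Big[\sum_{\substack{u,u'\in\cN(t)\\u\ne u'}}F(R_u)F(R_{u'})\Big]
=2\int_0^t\E^{(r)}\Big[F(R^1)F(R^2)\,b(\theta^1_r)\,e^{\int_0^tb(\theta^1_s)\diff s+\int_r^tb(\theta^2_s)\diff s}\Big]\diff r .
\]
\end{lem}

\section{Upper bound for the maximum}\label{sec:upper}

In this section we prove the following tail estimate.

\begin{prop}\label{prop:upper}
For $t$ large and all $a\ge1$, $\P(M_t\ge m(t)+a)\le Ce^{-a}$.
\end{prop}

The proof counts the particles whose radius reaches the barrier
\[
f(s)\coloneqq a+vs+\hat s^\nu,\qquad s\in[0,t].
\]
For a planar Brownian motion started at the origin, let $T\coloneqq\inf\{s\in[0,t]:R_s\ge f(s)\}$, with $\inf\emptyset=\infty$. For integers $k\in[0,t]$, set $E_k\coloneqq\{k\le T<k+1\}$ and $a_k\coloneqq a+\hat k^\nu$.

\subsection{Hitting the barrier}

\begin{lem}\label{lem:hitting}
For $t$ large and $1\le k\le t$, $\P(E_k)\le Ca_k^5\,k^{-1}e^{-v^2k/2-va_k}$.
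\end{lem}

\begin{proof}
\textit{Step 1: reduction to one coordinate.}
Let $X\coloneqq R\cos\theta$ and $\varrho\coloneqq f(k)+3\le Ca_kk$. On $E_k$ we have $f(k)-1\le R_T\le\varrho$. By rotation invariance, $\theta_T$ is uniform conditionally on $E_k$, so
\[
\P(E_k)=\pi\sqrt\varrho\;\P\big(E_k,\ \abs{\theta_T}\le\varrho^{-1/2}\big).
\]
On the last event, $X_s\le f(s)$ for $s\le k$, and $X_T\ge R_T(1-\theta_T^2/2)\ge f(k)-2$. In particular $X_k\ge f(k)-\Delta$, where $\Delta\coloneqq2+\max_{s\in[k,k+1]}(X_s-X_k)$ is independent of $(X_s)_{s\le k}$. Hence
\begin{equation}\label{eq:rotation}
\P(E_k)\le C\sqrt{a_kk}\;\E[\chi(\Delta)],
\qquad
\chi(y)\coloneqq\P\big(\forall s\le k,\ X_s\le f(s);\ X_k\ge f(k)-y\big).
\end{equation}

\textit{Step 2: a bound on $\chi$.}
Let $y\ge1$. By Girsanov's theorem,
\[
\chi(y)=e^{-v^2k/2}\,\E\Big[e^{-vB_k}\ind{\forall s\le k,\ B_s\le a+\hat s^\nu}\ind{a_k-y\le B_k\le a_k}\Big].
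\]
The second indicator has expectation at most $y/\sqrt k$. For $s\le k$ we have $\hat s\le\hat k+s\wedge(k-s)$. When both indicators equal $1$, the bridge $B_s-\frac skB_k$ therefore stays below $a_k+y+(s\wedge(k-s))^\nu$. This bridge is independent of $B_k$, and Lemma~\ref{lem:bridge}(iii) with length $k$ gives
\[
\chi(y)\le e^{-v^2k/2-v(a_k-y)}\cdot\frac{y}{\sqrt k}\cdot\frac{C(a_k+y)^4}{k}.
\]
Insert this in \eqref{eq:rotation}, and use $a_k+y\le2a_ky$ and $\E[\Delta^5e^{\sqrt2\Delta}]<\infty$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By \eqref{eq:v}, $f(t)\le m(t)+a$. So if $M_t\ge m(t)+a$, then for some integer $k\in[0,t]$ the radial path of a particle of $\cN(k+1)$ realises $E_k$. Lemma~\ref{lem:many} yields
\[
\P(M_t\ge m(t)+a)\le\sum_{k=0}^{\lfloor t\rfloor}e^{k+1}\,\E\Big[\mathbf 1_{E_k}\exp\Big(-\int_0^kV(\theta_s)\diff s\Big)\Big].
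\]
The term $k=0$ is at most $e\,\P(\max_{s\le1}R_s\ge a)\le Ce^{-a}$.

Let $k\ge1$. The event $E_k$ depends only on $R$, and it implies $R_s\le\sqrt2s+s^\nu+a$ on $[0,k]$. We may thus apply \eqref{eq:skew} and Proposition~\ref{prop:angle}(i) on the interval $[1/2,k]$. By Lemma~\ref{lem:hitting}, the $k$th term is at most
\[
Ce^kA(k)\,e^{\vartheta_1a^{1-\kappa}}\,\P(E_k)
\le C\,e^{(1-v^2/2)k-\Phi(k)}\;a_k^5\,e^{\vartheta_1a_k^{1-\kappa}-va_k}
\le Ce^{-a_k},
\]
where the last step uses \eqref{eq:concave} and $v\ge4/3$. Finally, $\sum_ke^{-a_k}\le2e^{-a}\sum_{j\ge0}e^{-j^\nu}\le Ce^{-a}$.
\end{proof}

\section{Lower bound for the maximum}\label{sec:lower}

The remaining half of Theorem~\ref{thm:main} is the following statement.

\begin{prop}\label{prop:lower}
We have $\lim_{a\to\infty}\limsup_{t\to\infty}\P(M_t<m(t)-a)=0$.
\end{prop}

We first show by a second moment argument that $m(t)$ is reached with probability bounded away from zero. Recurrence of planar Brownian motion then supplies as many independent attempts as we wish.

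\subsection{Good radial paths}

Let $t$ be large, $K\coloneqq K_0+1$ and $x\in[K+2,K+3]$. Under $\P_x$, the initial position is uniform on the circle of radius $x$. Constants below are uniform in $x$. Call a radial path $R$ on $[0,t]$ \emph{good} if
\[
D_s\coloneqq x+vs-R_s\ \in\ I_s\coloneqq[\hat s^\nu-K,\ \hat s^\eta+K]\qquad\text{for all }s\in[0,t].
\]
Let $N_t$ be the number of $u\in\cN(t)$ such that $R_u$ is good. By \eqref{eq:v} and \eqref{eq:concave}, the condition $D_s\in I_s$ implies
\begin{equation}\label{eq:good}
1+s/3\le R_s\le\sqrt2s+2K+3
\qquad\text{and}\qquad
\abs{R_s-\sqrt2s}\le C(1+s)^\eta .
\end{equation}
Thus both parts of Proposition~\ref{prop:angle} apply to good paths, with a fixed value of $a$. A good path also ends at $R_t\ge x+vt-K\ge m(t)$.

For $r\in[0,t)$ and $d\in I_r$, let $p(r,d)$ be the probability that $D_s\in I_s$ for all $s\in[r,t]$, given that $D_r=d$.

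\begin{lem}\label{lem:radial}
We have $e^tA(t)\,p(0,0)\asymp1$. Moreover, for all $d\in I_r$,
\[
p(r,d)\le Ce^{-v^2(t-r)/2-\hat r^\nu}\times
\begin{cases}1/t&\text{if }r\le t/2,\\1&\text{if }r>t/2.\end{cases}
\]
\end{lem}

\begin{proof}
The radius is a two-dimensional Bessel process. On positive paths $\rho$ indexed by $[r,t]$, its law has density $\sqrt{\rho_t/\rho_r}\,\exp(\frac18\int_r^t\rho_s^{-2}\diff s)$ with respect to that of Brownian motion started at the same point (Girsanov's theorem; see \cite[(2.7)]{KLZ23}). By \eqref{eq:good}, this density is of order $\sqrt{(1+t)/(1+r)}$ on the paths we consider. In turn, Brownian motion has density $\exp(-v^2(t-r)/2-vd+vD_t)$ with respect to Brownian motion with drift $v$. Since $\abs{D_t}\le K$, it follows that
\begin{equation}\label{eq:p}
p(r,d)\asymp\sqrt{\frac{1+t}{1+r}}\;e^{-v^2(t-r)/2-vd}\;\P\big(\forall s\in[r,t],\ d+B_{s-r}\in I_s\big).
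\end{equation}

If $r>t/2$, we bound the last probability by $1$. Suppose that $r\le t/2$. The event in \eqref{eq:p} forces $d+B_{t-r}\in[-K,K]$, and it forces the bridge part of $B$ on $[0,t-r]$ to stay above $-2K-\abs{d}$. By independence and Lemma~\ref{lem:bridge}(i), its probability is at most $C(1+\abs{d})^2t^{-3/2}$. In both cases the stated upper bound follows from
\[
(1+\abs{d})^2e^{-vd}\le Ce^{-d}\le Ce^{-\hat r^\nu}\qquad\text{for }d\in I_r .
\]

If $r=d=0$, the event in \eqref{eq:p} occurs as soon as $\abs{B_t}\le1$ and the bridge part of $B$ realises the event of Lemma~\ref{lem:bridge}(ii). This has probability at least $ct^{-3/2}$. Hence $p(0,0)\asymp t^{-1}e^{-v^2t/2}$, and $e^tA(t)p(0,0)\asymp e^{(1-v^2/2)t-\Phi(t)}\asymp1$ by \eqref{eq:v}.
\end{proof}

\subsection{First and second moment estimates}

\begin{lem}\label{lem:moments}
For $t$ large, $c\le\E_x[N_t]\le C$ and $\E_x[N_t(N_t-1)]\le C$.
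\end{lem}

\begin{proof}
By Lemma~\ref{lem:many}, \eqref{eq:skew}, Proposition~\ref{prop:angle} and Lemma~\ref{lem:radial},
\[
\E_x[N_t]=e^t\,\E_x\big[\ind{R\text{ good}}\norme{w^R_{0,t}}_1\big]\asymp e^tA(t)\,p(0,0)\asymp1 .
\]
For the second moment, Lemma~\ref{lem:many} and $b\le1$ give $\E_x[N_t(N_t-1)]\le2\int_0^tJ(r)\diff r$, where
\[
J(r)\coloneqq e^{2t-r}\,\E_x^{(r)}\Big[\ind{R^1,R^2\text{ good}}\exp\Big(-\int_0^tV(\theta^1_s)\diff s-\int_r^tV(\theta^2_s)\diff s\Big)\Big].
\]
Conditioning on the first path shows that $\P^{(r)}_x(R^1,R^2\text{ good})\le p(0,0)\sup_{d\in I_r}p(r,d)$. Given $(R^1,R^2)$, the common angle at time $r$ is uniform, and the two angles then evolve independently according to the skew product. To bound the exponential, we discard the shorter of the two pieces $[0,r]$ and $[r,t]$ from one of the integrals.

\textit{Case $r\le t/2$.} We discard $\int_0^rV(\theta^1_s)\diff s$. For good $R^1,R^2$, the conditional expectation of what remains is
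\[
\big\langle w^{R^1}_{r,t},w^{R^2}_{r,t}\big\rangle\le CA(t)^2e^{2\vartheta_1r^{1-\kappa}},
\]
by the Cauchy--Schwarz inequality and Proposition~\ref{prop:angle}(i). By Lemma~\ref{lem:radial} and \eqref{eq:concave},
\[
J(r)\le C\cdot e^tA(t)p(0,0)\cdot\frac{e^{(1-v^2/2)(t-r)}A(t)}{t}\cdot e^{2\vartheta_1r^{1-\kappa}-r^\nu}
\le Ce^{2\vartheta_1r^{1-\kappa}-r^\nu}.
\]

\textit{Case $r>t/2$.} We discard $\int_r^tV(\theta^2_s)\diff s$. The conditional expectation of what remains is $\norme{w^{R^1}_{0,t}}_1\le CA(t)$. By Lemma~\ref{lem:radial} and \eqref{eq:concave} again,
\[
J(r)\le C\cdot e^tA(t)p(0,0)\cdot e^{(1-v^2/2)(t-r)-(t-r)^\nu}\le Ce^{\Phi(t-r)-(t-r)^\nu}.
\]
Since $\nu>1-\kappa$, the integrals of these two bounds over $r$ are bounded uniformly in $t$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality, there is $t_0$ such that, for $t\ge t_0$ and $x\in[K+2,K+3]$,
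\[
\P_x(M_t\ge m(t))\ge\P_x(N_t\ge1)\ge\frac{\E_x[N_t]^2}{\E_x[N_t^2]}\ge c .
\]
Now start the BBM from a point $z$ of the unit disc and follow one line of descent, choosing a child uniformly at each branching. This line moves as a planar Brownian motion. On the annulus of radii $K+2$ and $K+3$, the density of its position at time $1$ is bounded below, uniformly in $z$. By the branching property, there is $c_0>0$ such that
\begin{equation}\label{eq:attempt}
\P\big(M_{t+1}\ge m(t)\bigm|\text{start at }z\big)\ge c_0\qquad\text{for all }\abs{z}\le1\text{ and }t\ge t_0 .
\end{equation}

Finally, start from the origin and follow one line of descent $(R_s,\theta_s)_{s\ge0}$ in the same way. Given its trajectory, the children that leave the line are born at the times of a Poisson process of intensity $b(\theta_s)\diff s$, and they start independent BBMs. Fix $r>0$ and let $t\ge t_0+r+1$. Consider such a child, born in the unit disc at a time $s\le r$. By \eqref{eq:attempt}, with probability at least $c_0$ it has a descendant at time $t$ whose radius is at least
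\[
m(t-s-1)\ge m(t)-\sqrt2(r+1).
\]
Poisson thinning therefore gives
\[
\P\big(M_t<m(t)-\sqrt2(r+1)\big)\le\E\Big[\exp\Big(-c_0\int_0^rb(\theta_s)\ind{R_s\le1}\diff s\Big)\Big].
\]
The right-hand side does not depend on $t$. By (A2), $b\ge1/2$ on an open sector of the unit disc, and planar Brownian motion almost surely spends an infinite time in every nonempty open set. So the right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove Theorem~\ref{thm:main}.

\end{document}
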